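\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Exterior infinity harmonic functions]{A short proof of the asymptotics of exterior infinity harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Zhao proved that an infinity harmonic function of linear growth on an exterior domain behaves at infinity like a cone or a plane. We give a short proof which uses only comparison with cones and the theorem on sums. The plane is identified by a two-point maximum principle that applies directly in the exterior domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$. A continuous function on an open subset of $\mathbb{R}^n$ is called an infinity harmonic function (IHF) if it satisfies
$$\triangle_{\infty}u:=D^2u\,Du\cdot Du=0$$
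in the viscosity sense. Such functions have the \textit{comparison with cones property (CCP)} [CEG01]: if $U$ is bounded and open, $u\in C(\bar U)$ is an IHF in $U$, and $c(x)=\alpha|x-x_0|+\beta$ with $\alpha,\beta\in\mathbb{R}$ and $x_0\notin U$, then
\begin{eqnarray*}
u\leq c \ \mbox{on}\ \partial U & \Rightarrow & u\leq c \ \mbox{in}\ U;\\
u\geq c \ \mbox{on}\ \partial U & \Rightarrow & u\geq c \ \mbox{in}\ U.
\end{eqnarray*}
General background can be found in [ACJ04].

Our setting is that of [HZ19]. Take a compact set $A$ with $0\in A\subset B_1$, put $\Omega:=\mathbb{R}^n\backslash A$, and let $u\in C(\bar\Omega)$ be an IHF in $\Omega$ with $u(x)=O(|x|)$ at infinity. Write $m^+$ and $m^-$ for the maximum and the minimum of $u$ on $\partial\Omega$, and for $r>1$ set
$$S^+_r:=\frac1r\max\Big(\max_{\partial B_r}u-m^+,\,0\Big),\qquad S^-_r:=\frac1r\max\Big(m^--\min_{\partial B_r}u,\,0\Big).$$
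\textit{CCP} gives $m^--S^-_r|x|\leq u\leq m^++S^+_r|x|$ in $\Omega\cap B_r$. Hence $S^\pm_r$ increase with $r$ to finite limits $S^\pm$, and
\begin{equation}\label{growth}
m^--S^-|x|\leq u(x)\leq m^++S^+|x|\ \ \mbox{in}\ \Omega.
\end{equation}

The purpose of this paper is to reprove the following classification, which is Theorem 1 of [HZ19].\footnote{The assumption $n\geq2$ is implicit in [HZ19]. On the line, $u=\max(x,0)$ with $A=\{0\}$ violates (ii). The existence theorem of [HZ19] is independent of the classification and is not discussed here.}

\begin{thm}\label{main}
Exactly one of the following alternatives holds for $u$.

(i) $S^+=S^-=0$, and $m^-\leq u\leq m^+$ in $\Omega$.

(ii) $S^+>S^-$, and the maximum and the minimum of $u(x)-S^+|x|$ over $\bar\Omega$ are attained on $\partial\Omega$.

(iii) $S^+<S^-$, and the maximum and the minimum of $u(x)+S^-|x|$ over $\bar\Omega$ are attained on $\partial\Omega$.

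(iv) $S^+=S^->0$, and for some $a\in\mathbb{R}^n$ with $|a|=S^+$,
$$u(x)=a\cdot x+o(|x|)\ \ \mbox{as}\ x\rightarrow\infty.$$
\end{thm}

In [HZ19], (ii) and (iii) are deduced from a Bernstein type theorem of Savin, Wang and Yu [SWY08] (see [J08] for an extension). In (iv) the difficulty is the uniqueness of the blow down. Hong and Zhao solve Dirichlet problems in large balls and use Jensen's comparison principle to put an entire IHF on one side of $u$. They then quote the corresponding theorem for entire IHFs [HZ18], which follows the method of Evans and Smart [ES11] and so depends on estimates for a regularized equation. The recent $C^{1,\alpha}$ estimate of [O26] implies by scaling that entire IHFs of linear growth are affine. It could replace [HZ18] at this point, but it is a much deeper result.

None of these results is used below. For (ii) and (iii) we iterate one cone inequality along a spiral. For (iv) we use the following maximum principle, whose proof is one application of the theorem on sums.

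\begin{thm}\label{two}
Let $a$ be a unit vector, and let $v$ be a Lipschitz function on $\mathbb{R}^n$ such that $v(x)+a\cdot x$ is an IHF in $\mathbb{R}^n\backslash\bar B_1$ and
$$\liminf_{R\rightarrow\infty}\frac1R\max_{\bar B_R}|v|=0.$$
Define
$$\psi(h):=\tfrac12\big(|h|-a\cdot h+|h|^2\big),\qquad \Theta(x,y):=v(x)-v(y)-\psi(x-y).$$
Then everywhere in $\mathbb{R}^n\times\mathbb{R}^n$,
$$\Theta\leq\mu:=\sup\{\Theta(x,y):\ |x|\leq1\ \mbox{or}\ |y|\leq 1\}.$$
\end{thm}

The hole enters Theorem \ref{two} only as boundary data. If $a\cdot x$ is a blow down of $u$, then the same sequence of scales provides both the hypothesis at infinity and the smallness of $\mu$. This is why no entire solution has to be constructed.

Theorem \ref{two} is a two-point counterpart of the Evans--Smart estimate, which says roughly that $Du\cdot(Du-a)$ is almost nonpositive when $u$ is close to $a\cdot x$. That quantity, and the idea of adding a multiple of $(u-a\cdot x)^2$ to the function being maximized, come from [ES11]. Proving gradient bounds by doubling the variables goes back to Ishii and Lions [IL90] and Barles [B91]. Recently the theorem on sums was used in [O26] to bound the midpoint defects of almost affine IHFs, and doubling was used in [MWZ26] for a gradient estimate for $p$-harmonic functions with large $p$. The proof that blow downs are linear in case (iv) is the standard one from [CE01], also used in [HZ19].

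Section 2 contains the cone inequality and the statement of the theorem on sums. Theorem \ref{main} is derived from Theorem \ref{two} in Section 3, and Theorem \ref{two} is proved in Section 4.

\section{Preliminaries}

A \textit{blow down} of a Lipschitz function $f$ on $\mathbb{R}^n$ is a locally uniform limit of $f(r_kx)/r_k$ with $r_k\rightarrow\infty$. By the Arzel\`a--Ascoli theorem, every sequence $r_k\rightarrow\infty$ has a subsequence along which such a limit exists. Therefore, if the only blow down of $f$ is the function $V=|x|$, or one linear function $V$, then $f(x)=V(x)+o(|x|)$ as $x\rightarrow\infty$.

\begin{prop}\label{cone}
There is a Lipschitz function $\tilde u$ on $\mathbb{R}^n$ which equals $u$ outside $B_2$. Every blow down $V$ of $\tilde u$ satisfies
\begin{equation}\label{spheres}
\max_{\partial B_r}\,\max(\pm V,0)=S^\pm r\ \ \mbox{for all}\ r>0,
\end{equation}
\begin{equation}\label{slope}
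V(x)-V(y)\leq\max\Big(S^-,\frac{V(x)}{|x|}\Big)|x-y|\ \ \mbox{for all}\ x\neq0\ \mbox{and all}\ y.
\end{equation}
\end{prop}

\begin{proof}
Let $M:=\max_{\partial B_1}|u|$. Fix $x$ with $|x|\geq2$, and take
$$\ell>\ell(x):=\max\Big(S^-,\frac{u(x)+M}{|x|-1}\Big).$$
The cone $y\mapsto u(x)-\ell|y-x|$ is at most $-M$ on $\partial B_1$. By \eqref{growth} it also lies below $u$ on $\partial B_R$ for all large $R$. Applying \textit{CCP} in $B_R\backslash(\bar B_1\cup\{x\})$ and letting $R\rightarrow\infty$, $\ell\rightarrow\ell(x)$, we get
$$u(x)-u(y)\leq\ell(x)|x-y|\ \ \mbox{for}\ |x|\geq2,\ |y|\geq1.$$
By \eqref{growth}, $\ell(x)$ is bounded. So $u$ is Lipschitz on $\mathbb{R}^n\backslash B_2$, and we let $\tilde u$ be any Lipschitz extension of this restriction. Rescaling the last inequality and passing to the limit gives \eqref{slope}, the case $y=0$ following by continuity. The limits $S^\pm_{rr_k}\rightarrow S^\pm$ give \eqref{spheres}.
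\end{proof}

We also need the theorem on sums [CIL92] (Theorem 3.2) in the following special case. As usual $\bar J^{2,+}$ and $\bar J^{2,-}$ denote the closed superjet and subjet, on which the viscosity inequalities remain valid.

\begin{thm}\label{sums}
Let $f,g$ be continuous, and suppose that $f(x')-g(y')-\psi(x'-y')$ has a local maximum at $(x,y)$, where $\psi$ is any function of class $C^2$ near $h:=x-y$. Then there are symmetric matrices $X,Y$ such that
$$(D\psi(h),X)\in\bar J^{2,+}f(x),\qquad (D\psi(h),Y)\in\bar J^{2,-}g(y),$$
$$Xp\cdot p-Yq\cdot q\leq\big(\|D^2\psi(h)\|+1\big)|p-q|^2\ \ \mbox{for all}\ p,q\in\mathbb{R}^n.$$
\end{thm}

To obtain this form, choose the parameter $\varepsilon$ in [CIL92] so that $2\varepsilon\|D^2\psi(h)\|^2\leq1$.

\section{Proof of Theorem 1}

\begin{proof}[Proof of Theorem \ref{main}]
The four conditions on $S^\pm$ are exclusive and exhaustive. Case (i) is contained in \eqref{growth}, and (iii) is (ii) for $-u$. In (ii) and (iv) we multiply $u$ by a positive constant so that $S^+=1$. Let $V$ be any blow down of $\tilde u$. By \eqref{spheres}, $V(x)\leq|x|$.

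\smallskip
\textit{Case (ii).} Fix $x\neq0$. Let $N\geq4$ be an integer so large that $\theta:=\pi/N$ satisfies $(1-\theta^2)^N>S^-$. By \eqref{spheres} there is $x_0$ with $V(x_0)=|x_0|=2^N|x|$. Since $n\geq2$, we can choose points $x_1,\dots,x_N=x$ such that $|x_j|=2|x_{j+1}|$ and the angle between $x_j$ and $x_{j+1}$ is at most $\theta$. Then
$$|x_j-x_{j+1}|\leq\sqrt{5-4\cos\theta}\,|x_{j+1}|\leq(1+\theta^2)|x_{j+1}|.$$
Put $f_j:=V(x_j)/|x_j|$, so that $f_0=1$. As long as $f_j\geq S^-$, \eqref{slope} gives
$$V(x_{j+1})\geq f_j\big(|x_j|-|x_j-x_{j+1}|\big)\geq(1-\theta^2)f_j|x_{j+1}|.$$
By induction $f_j\geq(1-\theta^2)^j>S^-$ for all $j\leq N$. Thus $V(x)\geq(1-\pi^2/N^2)^N|x|$, and $N\rightarrow\infty$ gives $V(x)=|x|$. Consequently $u(x)=|x|+o(|x|)$.

Let $c^+$ and $c^-$ be the maximum and the minimum of $u(x)-|x|$ on $\partial\Omega$. For $\epsilon>0$, the inequalities
$$c^-+(1-\epsilon)|x|\leq u(x)\leq c^++(1+\epsilon)|x|$$
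hold on $\partial\Omega$ and on all large spheres, hence in $\Omega$ by \textit{CCP}. Letting $\epsilon\rightarrow0$ proves (ii).

\smallskip
\textit{Case (iv).} Now $S^\pm=1$, and $V$ is 1-Lipschitz by \eqref{slope}. By \eqref{spheres}, for each $r>0$ there are $x_r,y_r\in\partial B_r$ with $V(x_r)=r$ and $V(y_r)=-r$. The inequality $r+s=V(x_r)-V(y_s)\leq|x_r-y_s|$ forces $x_r/r=-y_s/s$ for all $r,s>0$. So there is a unit vector $e$ with $V(te)=t$ for all $t\in\mathbb{R}$. Letting $t\rightarrow+\infty$ in
$$t-|x-te|\leq V(x)\leq-t+|x+te|,$$
we find $V(x)=e\cdot x$.

It remains to show that any two blow downs $a\cdot x$ and $b\cdot x$, where $|a|=|b|=1$, coincide. Let $v(x):=\tilde u(x)-a\cdot x$, with Lipschitz constant $L$. Choose $2\leq r_k\rightarrow\infty$ such that
$$v_k(x):=\frac{v(r_kx)}{r_k}\rightarrow0\ \ \mbox{locally uniformly}.$$
Each $v_k$ satisfies the hypotheses of Theorem \ref{two}, since for $R=r_j/r_k$ we have $R^{-1}\max_{\bar B_R}|v_k|=\max_{\bar B_1}|v_j|\rightarrow0$ as $j\rightarrow\infty$. Since $\psi(h)\geq|h|^2/2$, the function $\Theta$ belonging to $v_k$ is negative when $|x-y|>2L$. So the corresponding $\mu$ is at most
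$$\epsilon_k:=2\max_{\bar B_{1+2L}}|v_k|,$$
which tends to $0$. Theorem \ref{two} gives
$$v_k(x+h)-v_k(x)\leq\psi(h)+\epsilon_k\ \ \mbox{for all}\ x,h\in\mathbb{R}^n.$$
We add these inequalities for $x=0,h,\dots,(N-1)h$ and divide by $N$. Since $v$ is Lipschitz,
$$(b-a)\cdot h\leq\limsup_{s\rightarrow\infty}\frac{v(sh)}{s}=\limsup_{N\rightarrow\infty}\frac{v_k(Nh)}{N}\leq\psi(h)+\epsilon_k.$$
Let $k\rightarrow\infty$ and take $h=\tau b$ with $\tau>0$. The result is $1-a\cdot b\leq\tau$. As $\tau$ is arbitrary, $b=a$. Hence $u(x)=a\cdot x+o(|x|)$.
\end{proof}

\section{Proof of Theorem 2}

\begin{proof}[Proof of Theorem \ref{two}]
Let $L>0$ be a Lipschitz constant of $v$. We have $\mu\geq\Theta(0,0)=0$ and
\begin{equation}\label{theta}
\Theta(x,y)\leq L|x-y|-\tfrac12|x-y|^2\leq\tfrac12L^2.
\end{equation}
Suppose that $\Theta(x_0,y_0)=\mu+3\gamma$ for some $x_0,y_0$ and some $\gamma>0$. Below, $C$ denotes constants depending only on $L$ and $\gamma$. Fix $\delta\in(0,\gamma)$, and let $R\rightarrow\infty$ along a sequence for which
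$$\lambda:=\sqrt R+\max_{\bar B_R}|v|=o(R).$$
Define
$$w(x):=v(x)+\frac{\delta}{\lambda^2}v(x)^2-\frac{L^2}{R^2}|x|^2.$$

By \eqref{theta}, the function $w(x)-v(y)-\psi(x-y)$ attains its maximum over $\bar B_R\times\mathbb{R}^n$, at a point which we again call $(x,y)$. Comparison with $(x_0,y_0)$ shows that this maximum is at least $\mu+2\gamma$ for large $R$. Since $\delta v(x)^2/\lambda^2\leq\gamma$,
$$\Theta(x,y)\geq\mu+\gamma+\frac{L^2}{R^2}|x|^2.$$
Thus $|x|>1$ and $|y|>1$ by the definition of $\mu$. By \eqref{theta}, $|x|<R$ and $h:=x-y$ satisfies $\gamma/L\leq|h|\leq2L$. In particular $\psi$ is smooth near $h$, and $|D\psi(h)|+\|D^2\psi(h)\|\leq C$. The vector
$$q:=a+D\psi(h)=\frac a2+\Big(\frac12+|h|\Big)\frac{h}{|h|}$$
satisfies
\begin{equation}\label{gap}
q\cdot(q-a)=\Big|q-\frac a2\Big|^2-\frac14=|h|+|h|^2\geq\frac{\gamma}{L}.
\end{equation}

Let $X,Y$ be given by Theorem \ref{sums} with $f=w$ and $g=v$. The equation at $y$ gives $Yq\cdot q\leq0$. To use the equation at $x$, note that $s\mapsto s+\delta s^2/\lambda^2$ has derivative $t:=1+2\delta v(x)/\lambda^2$ at $s=v(x)$, and $|t-1|\leq2\delta/\lambda\leq1/2$ for large $R$. This map therefore has a smooth increasing local inverse, so the chain rule applies to superjets and to their limits. We obtain $(P,Z)\in\bar J^{2,+}v(x)$ with
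$$D\psi(h)=tP-\frac{2L^2}{R^2}x,\qquad X=tZ+\frac{2\delta}{\lambda^2}P\otimes P-\frac{2L^2}{R^2}I.$$
Put $p:=a+P$. The equation at $x$ gives $Zp\cdot p\geq0$, and the first identity gives
\begin{equation}\label{close}
|p-q|=\frac1t\Big|(1-t)D\psi(h)+\frac{2L^2}{R^2}x\Big|\leq C\Big(\frac\delta\lambda+\frac1R\Big).
\end{equation}
The second identity and the inequality of Theorem \ref{sums} now yield
$$\frac{2\delta}{\lambda^2}\big(p\cdot(p-a)\big)^2-\frac{2L^2}{R^2}|p|^2\leq Xp\cdot p-Yq\cdot q\leq C|p-q|^2.$$
Using \eqref{close} and $|p|\leq C$, we conclude that
$$\big(p\cdot(p-a)\big)^2\leq C\delta+\frac{C\lambda^2}{\delta R^2}.$$
Let $R\rightarrow\infty$ with $\delta$ fixed. Then $\lambda/R\rightarrow0$, and $p-q\rightarrow0$ by \eqref{close}. So \eqref{gap} gives $(\gamma/L)^2\leq C\delta$. This is false for small $\delta$, and the proof is complete.
\end{proof}

\end{document}
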